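\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,booktabs,array,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ee}{\mathfrak e}
\newcommand{\ex}{\mathbf e}
\newcommand{\cJ}{\mathcal J}
\newcommand{\mm}{\mathfrak m}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\title[Exceptions to root decomposition]
{Exceptions to root decomposition in even unimodular Lorentzian lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Wang and Yi proved that a vector of sufficiently large negative norm in
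$\II_{8n+1,1}$ is a sum of two roots unless it is primitive and
perpendicular to a rootless even unimodular lattice of rank $8n$.
We show that the restriction on the norm can be dropped if and only if
$n\le3$. In particular, we determine all sums of two roots in
$\II_{25,1}$. For $n\ge4$, we prove that the least admissible threshold
has order exactly $n$. The proofs combine an expansion of theta
coefficients over short dual vectors with identities obtained from weak
Jacobi forms.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

Borisov and Nuer \cite{BN} reduced the existence of Ulrich line bundles on
unnodal Enriques surfaces to a question about the even unimodular lattice
$\II_{9,1}$. They conjectured that each of its vectors is a sum of two
\emph{roots}, that is, vectors of square $2$. Wang and Yi \cite{WY}
recently proved this and considered all the lattices $M=\II_{8n+1,1}$,
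$n\ge1$. Let $R_n(\gamma)$ count the ordered pairs of roots with sum
$\gamma\in M$. Their main result \cite[Theorem~1.1]{WY} contains the
following statements.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $R_n(\gamma)>0$ for all $\gamma$ if and only if $n\le2$.
\item If $\gamma^2>0$ or $\gamma=0$, then $R_n(\gamma)>0$. For isotropic
$\gamma\ne0$, one has $R_n(\gamma)=0$ exactly when
$(\gamma^\perp\cap M)/(\Q\gamma\cap M)$ has no roots.
\item There is a threshold $T_n^*$ such that, for $-\gamma^2\ge T_n^*$,
one has $R_n(\gamma)=0$ exactly when $\gamma$ is primitive and
$\gamma^\perp\cap M$ contains a rootless even unimodular lattice of rank $8n$.
\end{enumerate}
For $n\ge3$, no value of $T_n^*$ is given in \cite{WY}, and the vectors
below the threshold are not classified.

Let $U=\Z e+\Z f$, with $e^2=f^2=0$ and $(e,f)=-1$. Call a vector $\gamma$
of negative norm \emph{primitive split} if $\gamma=ae+bf$ in some
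decomposition $M=U\oplus P$, with $a,b>0$ coprime. Equivalently, $\gamma$
is primitive and perpendicular to a unimodular sublattice $P$ of rank $8n$.
Then $R_n(\gamma)$ is twice the number of roots of $P$
\cite[Proposition~2.6]{WY}. Call $\gamma$ \emph{sporadic} if
$\gamma^2<0$, $R_n(\gamma)=0$, and $\gamma$ is not primitive split.
The sporadic vectors are thus the ones that violate the criterion in (c).
Let $T_n$ be the largest value of $-\gamma^2$ among them, with $T_n=0$ if
there are none. The admissible thresholds in (c) are the numbers $T_n^*>T_n$.

\begin{theorem}\label{thm:main}
Let $n\ge1$.
\begin{enumerate}
\item The lattice $\II_{8n+1,1}$ has no sporadic vectors if and only if
$n\le3$. Hence the criterion in \textup{(c)} holds for every negative norm
exactly when $n\le3$.
\item If $n\ge4$, then $T_n\ge\max\{4,\,3n-30\}$.
\item If $n$ is sufficiently large, then $T_n<50n$.
\end{enumerate}
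In particular, there is an absolute constant $C$ such that
$n/3\le T_n\le Cn$ for all $n\ge4$.
\end{theorem}

Write $\Lambda$ for the Leech lattice. The case $n=3$ completes the
classification in the first dimension where the analogue of the
Borisov--Nuer conjecture fails.

\begin{corollary}\label{cor:leech}
A vector of $\II_{25,1}=U\oplus\Lambda$ fails to be a sum of two roots if
and only if it is isometric to $ae$ with $a\ge1$, or to $ae+bf$ with
$a\ge b\ge1$ coprime. These vectors lie in distinct orbits of the
orthogonal group.
\end{corollary}

We do not determine the best constant between $3$ and $50$, the point from
which (iii) holds, or the full list of sporadic vectors for $n\ge4$.

The closest earlier work is \cite{WY}. From it we take the interpretation of
$R_n(\gamma)$ as a theta coefficient, the passage to a nearest fiber, and a
coefficient bound for cusp forms. Petersson norms were applied to uniform
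representation problems before, for example by Rouse \cite{Rouse}. For
vectors of norm $-2$ in $\II_{25,1}$, the theta series of the perpendicular
lattice was found by Borcherds \cite[Theorem~5.3.1]{Bor84}.
Other sources are named where they are used.

\subsection{Outline of the proof}
Put $T=-\gamma^2>0$ and $K=\gamma^\perp\cap M$.

\smallskip
\emph{Step 1: short dual vectors.}
The number $R_n(\gamma)$ counts the vectors of norm $T/4+2$ in a coset
$K+\mu$. In \cite{WY}, the theta series is compared with an Eisenstein
series. We also subtract one Poincar\'e series for each short vector $u$
of the dual lattice. This leaves a cusp form of small norm. The main term
becomes a sum of Bessel functions with signs $(-1)^{Tu^2}$.

\smallskip
\emph{Step 2: the case $n=3$, $T\ge26$.}
Only vectors with $Tu^2\in\{1,5,9,13,17,21\}$ give large negative terms.
The value $1$ characterizes primitive split vectors. Congruences show that
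the other values occur too rarely to cancel the leading term.

\smallskip
\emph{Step 3: the case $n=3$, $T\le24$.}
One family of Jacobi forms gives linear identities in which $R_3(\gamma)$
is the only large shell with a positive coefficient. Elementary bounds for
the small shells then suffice. No lattices or orbits are enumerated.

\smallskip
\emph{Step 4: large rank.}
We find $v\in K+\mu$ with $v^2\le T/20+O(n)+o(T)$ and look for the required
vector in $v+(v^\perp\cap K)$. The problem is now homogeneous, so the signs
in Step~1 disappear.

\smallskip
\emph{Step 5: sporadic vectors.}
Odd unimodular lattices of minimum at least $4$ give examples with $T=4$.
Deep holes of $\Lambda$ give examples with $T$ close to $3n$.

\smallskip
Sections~\ref{sec:lattice} and~\ref{sec:theta} contain the preliminaries and
Step~1. Section~\ref{sec:25} carries out Steps~2 and~3, and
Section~\ref{sec:general} the remaining steps.

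\section{Lattice reductions}\label{sec:lattice}
\subsection{Notation and preliminaries}

For an even positive definite lattice $L$, we denote by $L'$ its dual, by
$A_L=L'/L$ its discriminant group, and by $\lambda_1(L')$ the least length of
a nonzero dual vector. Put $Q(x)=x^2/2$, $\ex(z)=e^{2\pi iz}$, and
\[
 a_L(\mu,t)=\#\{v\in L+\mu:Q(v)=t\},\qquad
 \theta_L=\sum_{v\in L}e^{-\pi v^2}.
\]
By Poisson summation,
\begin{equation}\label{eq:poisson}
 \sum_{u\in L'}e^{-\pi u^2}=\theta_L\sqrt{\det L},\qquad
 \sum_{v\in L+\mu}e^{-\pi v^2}\le\theta_L\quad(\mu\in A_L).
\end{equation}

Throughout, $\gamma\in M$ has norm $-T=-2d<0$, and $K=\gamma^\perp\cap M$.
By unimodular gluing \cite{Nik}, $K$ has the discriminant form of
$\langle\delta\rangle$, where $\delta=\det K\le T$.
The vectors $v\perp\gamma$ with $\gamma/2+v\in M$ form a coset $K+\mu$ in
$K'$. Writing the two roots as $\gamma/2\pm v$ gives \cite[Lemma~2.4]{WY}
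\begin{equation}\label{eq:shell}
 R_n(\gamma)=a_K(\mu,T/8+1).
\end{equation}
The \emph{height} of $x\in M$ is $h(x)=-(x,\gamma)$. Thus $R_n(\gamma)$ is also
the number of roots of height $d$. The projection
$x\mapsto\bar x=x-h(x)\gamma/T$ maps $M$ onto $K'$. For $u\in K'$, put
$c(u)=Tu^2$.

\begin{lemma}\label{lem:c}
Let $u=\bar x$ and $u'$ belong to $K'$.
\begin{enumerate}
\item $c(u)=h(x)^2+4dQ(x)$ and $\ex((u,\mu))=(-1)^{c(u)}$.
In particular, $c(u)\equiv0,1\pmod4$.
\item The vector $\gamma$ is primitive split if and only if $c$ takes the value $1$.
\item If $u,u'$ are linearly independent, then $B=T(u,u')$ is an integer and
$c(u)c(u')-B^2$ is a positive multiple of $4d$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $T(\bar x,\bar x')=h(x)h(x')+2d(x,x')$. This gives the first formula
and (iii). For $v\in K+\mu$, we have
$(u,v)=(x,v)\equiv h(x)/2\pmod1$, which completes (i).
The Gram determinant of $\gamma,x$ is $-c(u)$. Hence $c(u)=1$ exactly when
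$\gamma,x$ form a basis of a copy of $U$.
\end{proof}

\subsection{Fibers and shells}

The next lemma is a form of \cite[Lemma~2.5]{WY}.

\begin{lemma}\label{lem:fiber}
Let $u\in L'$ be primitive and $S=u^\perp\cap L$. Then $\det S=u^2\det L$.
Every coset $L+x$ contains a set $w+S+x_S$ with $x_S\in S\otimes\R$,
$w\in\R u$ and $w^2\le1/(4u^2)$. If $(u,x)\in\Z$, we may take $w=0$.
\end{lemma}
\begin{proof}
The map $(u,\cdot):L\to\Z$ is onto, so consecutive translates of
$S\otimes\R$ meeting $L$ are at distance $1/|u|$. This gives the determinant.
Choose the translate meeting $L+x$ that is nearest to the origin.
\end{proof}

Part (i) below applies the absolute bound of \cite{DGS}, as in \cite{RSD26,WY}.
Put $\psi(Y)=-\log(1-e^{-\pi Y/2})$.

\begin{lemma}\label{lem:shells}
Let $L$ be even and positive definite of rank $r$. Let $X$ be the set of
vectors of norm $s>0$ in one coset of $L$ in $L'$.
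\begin{enumerate}
\item $|X|\le\binom{r+j}j$, where $j=\lfloor2s\rfloor$. Consequently
$\sum_{v\in L+\beta}e^{-\pi Yv^2}\le e^{(r+1)\psi(Y)}$ for $\beta\in A_L$ and $Y>0$.
\item If $r=25$, then $L$ has at most $1200$ roots. If also $s\le2$, then
$|X|\le\mm(s)$, where
\[
 \mm(s)=\Bigl\lfloor\frac1{1-s}\Bigr\rfloor\ \ (s<1),\qquad
 \mm(s)=\Bigl\lfloor\frac{2+48s}{2-s}\Bigr\rfloor\ \ (1\le s<2),\qquad
 \mm(2)=1200.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Distinct vectors of $X$ have inner product in $\{s-1,\ldots,s-j\}$.
The polynomials $y\mapsto\prod_{i=1}^j((y,v)-s+i)$, for $v\in X$, are therefore
linearly independent. This proves the first bound. A coset has at most one
nonempty shell for each $j$, and
$\sum_j\binom{r+j}je^{-\pi Yj/2}=e^{(r+1)\psi(Y)}$.

Now let $r=25$. An irreducible root system with Coxeter number $h$ has
$h$ times its rank many roots, and $\sum_\alpha(v,\alpha)^2=2hv^2$ on its span.
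In rank at most $25$, we have $h\le48$. This bounds the number of roots.
It also settles $s=2$, since $L+\Z v$ is then even for $v\in X$.
For $s<1$, use $0\le(\sum_{v\in X}v)^2\le|X|\bigl(s+(|X|-1)(s-1)\bigr)$.
For $s<2$, suppose that each $v\in X$ has inner product $s-1$ with at most $k$
elements of $X$. The same computation gives
\begin{equation}\label{eq:neighbors}
 |X|\le(2+k)/(2-s).
\end{equation}
Each such element is $v-\alpha$ for a root $\alpha$ with $(v,\alpha)=1$.
We can therefore take $k\le48s$.
\end{proof}

\section{Theta coefficient estimates}\label{sec:theta}

In this section $L$ is even and positive definite, of rank $r\ge24$ and
determinant $D$. Put $\kappa=r/2$, $\nu=\kappa-1$ and $q=\ex(\tau)$.
The series $\Theta_L=\sum_{u\in L'}q^{Q(u)}\ee_{u+L}$ is a modular form of
weight $\kappa$ for the unitary Weil representation $\rho_L$; see \cite{Bru}.
The coefficient of $q^t\ee_\mu$ in a form $F$ is denoted by $a_F(\mu,t)$.
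We put $\|F\|^2=\int_{\mathcal F}|F|^2y^{\kappa-2}dx\,dy$, where
$\mathcal F$ is the standard fundamental domain.
Let $A_L[k]$ be the $k$-torsion of $A_L$, and let $\mathcal H_L\le\sqrt D$ be
the mean of $|A_L[k]|^{1/2}$ over a period of $k$.

\begin{lemma}[{\cite[Lemmas~3.5--3.7]{WY}}]\label{lem:WY}
If $g$ has lower left entry $k$, the entries of $\rho_L(g)$ have modulus at
most $(|A_L[k]|/D)^{1/2}$. Every cusp form $F$ of weight $\kappa$ for $\rho_L$ satisfies
\[
 |a_F(\mu,t)|^2\le\|F\|^2\frac{(4\pi t)^\nu}{\Gamma(\nu)}
 \Bigl(1+\frac{C(\kappa)\mathcal H_Lt}{\sqrt D}\Bigr),\qquad
 C(\kappa)=\frac{4\pi^2\nu}{(\nu-1)\Gamma(\kappa)^{1/\nu}}
 \Bigl(\frac{27}{40\nu^{1/3}}\Bigr)^{1-1/\nu}.
\]
If $A_L$ is cyclic, then $\mathcal H_L<\frac98D^{1/6}$.
\end{lemma}

Normalize the Bessel function as $\cJ(x)=\Gamma(\kappa)(2/x)^\nu J_\nu(x)$,
so that $\cJ(0)=1$. For $x>0$, we have
$|\cJ(x)|\le\min\{1,\Gamma(\kappa)(2/x)^\nu\}$, and the first positive zero
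$j_\nu$ exceeds $\nu$. The product over the zeros and Rayleigh's sums
\cite[\S\S15.41, 15.51]{Wat} give
\begin{equation}\label{eq:rayleigh}
 0<\cJ(x)\le\exp\Bigl(-\frac{x^2}{4\kappa}-\frac{x^4}{32\kappa^2(\kappa+1)}\Bigr)
 \qquad(0\le x<j_\nu).
\end{equation}
We call $u\in L'$ \emph{short} if $u^2\le(r-4)/(4\pi)$. The zero vector is included.

\begin{proposition}\label{prop:expansion}
Let $t\equiv Q(\mu)\pmod1$ and $t>(r-4)/(8\pi)$. Put $x_u=\pi\sqrt{8tu^2}$ and
$\mathcal M=(2\pi)^\kappa t^\nu/(\Gamma(\kappa)\sqrt D)$. Then
\[
 \frac{a_L(\mu,t)}{\mathcal M}=\sum_{u\ \mathrm{short}}
 \Bigl(\cos\bigl(2\pi(u,\mu)\bigr)\cJ(x_u)+\sum_{k\ge2}G_k(u)\cJ(x_u/k)\Bigr)+\mathcal E,
\]
where $|G_k(u)|\le\varphi(k)k^{-\kappa}|A_L[k]|^{1/2}$, with $\varphi$ Euler's function, and
\[
 |\mathcal E|^2\le b_\kappa\frac{\nu\Gamma(\kappa)}{4\pi^{\kappa+1}}\,\theta_L^2\,
 \frac{D^{3/2}+C(\kappa)\mathcal H_LtD}{t^\nu},\qquad
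 b_\kappa=0.47+\frac{(4/3)^{(\kappa+1)/2}-1}{3(\kappa+1)}.
\]
\end{proposition}
\begin{proof}
Let $\mathcal P$ be the Poincar\'e series with seed
$\sum_{u\ \mathrm{short}}q^{Q(u)}\ee_{u+L}$, summed modulo translations and the
center of $\mathrm{Mp}_2(\Z)$. Its constant term is $\ee_0$, so
$F=\Theta_L-\mathcal P$ is a cusp form.

We compute $a_{\mathcal P}(\mu,t)$ as in \cite[\S1.2]{Bru}. The identity coset
contributes nothing, by the hypothesis on $t$. The cosets with lower left entry
$k\ge1$ form $\varphi(k)$ orbits under translation. For each short $u$, an orbit
contributes the product of $k^{-\kappa}$, a phase, an entry of $\rho_L$, and
\[
 \int_{\R+i}(-i\tau)^{-\kappa}\,\ex\Bigl(-\frac{Q(u)}{k^2\tau}-t\tau\Bigr)d\tau
 =\mathcal M\sqrt D\,\cJ(x_u/k).
\]
For $k=1$, the phase times the entry is $\ex((u,\mu))/\sqrt D$, and we combine
$u$ with $-u$. For $k\ge2$, use Lemma~\ref{lem:WY}. This gives the expansion with
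$\mathcal E=a_F(\mu,t)/\mathcal M$. By Lemma~\ref{lem:WY}, it remains to prove
\begin{equation}\label{eq:norm}
 \|F\|^2\le b_\kappa\theta_L^2\sqrt D.
\end{equation}

The argument extends \cite[Lemma~3.4]{WY}. Put
\[
 I_+(b)=\int_1^\infty y^{\nu-1}e^{-by}dy,\qquad
 I_-(b)=\int_0^1y^{\nu-1}e^{-by}dy,\qquad b_0=\nu-1\ge10.
\]
An exponent $m$ belongs to short vectors exactly when $4\pi m\le b_0$.
Let $I(m)=-I_-(4\pi m)$ in this case, and $I(m)=I_+(4\pi m)$ otherwise.
Split $\langle\Theta_L,F\rangle$ at $y=1$ and unfold $\langle\mathcal P,F\rangle$.
With $\mathcal F_-=\mathcal F\cap\{y<1\}$, we obtain
\[
 \|F\|^2=\sum_{\beta,\,m>0}a_L(\beta,m)\overline{a_F(\beta,m)}\,I(m)
 +\langle\Theta_L,F\rangle_{\mathcal F_-}.
\]
Since also $\|F\|^2=\sum|a_F(\beta,m)|^2I_+(4\pi m)+\|F\|_{\mathcal F_-}^2$,
the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:CS}
 \|F\|^2\le\sum_{\beta,\,m>0}a_L(\beta,m)^2\frac{I(m)^2}{I_+(4\pi m)}
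 +\|\Theta_L\|_{\mathcal F_-}^2.
\end{equation}
The function $e^bI_+(b)$ decreases and $e^bI_-(b)$ increases. From
$(1-x)e^x\le(1+x)e^{-x}\le1$ we get
\[
 e^{b_0}I_-(b_0)\le e^{b_0}I_+(b_0)\le\int_0^\infty(1+x)^{10}e^{-10x}dx<0.47.
\]
Hence $I(m)^2/I_+(4\pi m)\le0.47e^{-4\pi m}$ for all $m$, and the sum in
\eqref{eq:CS} is at most $0.47|\Theta_L(i)|^2$.
For $y<1$, positivity of the coefficients and modularity give
\[
 y^\kappa|\Theta_L(x+iy)|^2\le y^\kappa|\Theta_L(iy)|^2
 =y^{-\kappa}|\Theta_L(i/y)|^2\le y^{-\kappa}|\Theta_L(i)|^2.
\]
By convexity in $x^2$,
\[
 \int_{\mathcal F_-}y^{-\kappa-2}dx\,dy
 =\int_{-1/2}^{1/2}\frac{(1-x^2)^{-(\kappa+1)/2}-1}{\kappa+1}\,dx\le b_\kappa-0.47.
\]
Finally, $|\Theta_L(i)|^2\le\theta_L^2\sqrt D$ by \eqref{eq:poisson}.
This proves \eqref{eq:norm}.
\end{proof}

\section{The case of \texorpdfstring{$\II_{25,1}$}{II(25,1)}}\label{sec:25}

Let $n=3$, and assume throughout this section that $\gamma$ is not primitive
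split. Then $c(u)\ge4$ for all nonzero $u\in K'$. We show that $R_3(\gamma)>0$.

\subsection{The analytic range}
Here $d\ge13$, $\kappa=25/2$ and $t=T/8+1$. Put
\[
 W(z)=\cJ(\pi\sqrt z),\qquad z_u=(T+8)u^2=c(u)(1+4/d),
\]
so that $\cJ(x_u)=W(z_u)$.

\begin{lemma}\label{lem:numerics}
We have $\theta_K<5.7$. Moreover,
\begin{align}
 0<W(z)&\le\exp(-0.197z-0.0014z^2)&&(0\le z\le25),\label{eq:W1}\\
 |W(z)|&\le5.5\cdot10^{-4}\min\{1,(30/z)^4\}&&(z\ge25),\label{eq:W2}\\
 \sum_{k\ge2}\frac{\varphi(k)}{k^{12}}|W(z/k^2)|
 &\le2.8\cdot10^{-4}\min\{1,(30/z)^4\}&&(z\ge0).\label{eq:W3}
\end{align}
\end{lemma}
\begin{proof}
By the four-square theorem, $E_8$ has a primitive vector
$(1,x_1,\ldots,x_4,0,0,0)$ of norm $\delta$. Gluing its orthogonal complement to
$K$ embeds $K$ in an even unimodular lattice of rank $32$. If this lattice has
$\rho$ roots, then $\rho\le32\cdot62=1984$, and its theta series is
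$E_4^4+(\rho-960)E_4\Delta$. Now $1728\Delta(i)=E_4(i)^3$,
$E_4(i)=1.45576\ldots$, and $K$ has at most $1200$ roots. Therefore
\[
 \theta_K\le E_4(i)^4\,\frac{768+\rho}{1728}-(\rho-1200)e^{-2\pi}.
\]
The right side increases with $\rho$ and is less than $5.69$ at $\rho=1984$.

The first zeros of $J_{23/2}$ and $J_{25/2}$ are $16.14\ldots>5\pi$ and
$17.25\ldots>\pi\sqrt{30}$. Thus \eqref{eq:W1} follows from \eqref{eq:rayleigh},
and $W$ decreases on $[0,30]$. The closed form of $J_{23/2}$ gives
$W(25)=5.07\ldots\cdot10^{-4}$. For $z\ge30$, the inequality
$J_\nu(x)^2\le\frac2\pi(x^2-\nu^2)^{-1/2}$ \cite[\S13.74]{Wat} gives
$|W(z)|\le5.5\cdot10^{-4}(30/z)^{23/4}$. This proves \eqref{eq:W2}.
These two bounds imply $|W(z)|\le2000z^{-4}$ for all $z>0$.
Then \eqref{eq:W3} follows from $\sum_{k\ge2}\varphi(k)k^{-12}<2.5\cdot10^{-4}$
and $\sum_{k\ge2}\varphi(k)k^{-4}<0.111$.
\end{proof}

\begin{proposition}\label{prop:large}
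If $d\ge13$, then $R_3(\gamma)>0$.
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:expansion} to $K$, using $|A_K[k]|\le k$.
By Lemmas~\ref{lem:c} and~\ref{lem:numerics},
\[
 R_3(\gamma)/\mathcal M\ge1-\Sigma_1-\Sigma_2-|\mathcal E|,
\]
where
\[
 \Sigma_1=\sum_{\substack{c(u)\ \mathrm{odd}\\ z_u\le25}}W(z_u),\qquad
 \Sigma_2=\frac1{1200}\sum_{u\ \mathrm{short}}\min\{1,(30/z_u)^4\}.
\]
We prove the following upper bounds. In each column their sum is less than $1$.
\begin{equation}\label{eq:budget}
\begin{array}{c|cccc}
 &d=13&14\le d\le17&18\le d\le20&d\ge21\\\hline
 \Sigma_1&0.32&0.41&0.63&0.73\\
 \Sigma_2&0.39&0.35&0.25&0.21\\
 |\mathcal E|&0.26&0.21&0.09&0.05
\end{array}
\end{equation}

\emph{The cusp term.}
We have $b_\kappa<0.62$, $\nu\Gamma(\kappa)/(4\pi^{\kappa+1})<76.45$ and
$\frac98C(\kappa)<3.17$. Hence
\[
 |\mathcal E|^2\le1540\,t^{-23/2}\bigl(T^{3/2}+3.17\,t\,T^{7/6}\bigr).
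\]
The right side decreases for $T\ge26$. Its values at $T=26,28,36,42$ give the
last row.

\emph{The sum $\Sigma_2$.}
The function $e^{\pi s}s^{-4}$ decreases up to $s=4/\pi$ and then increases.
Its value at $21/(4\pi)$ is smaller than its value at $15/17$.
For $0<s_0\le15/17$ and short $u$, it follows that
$\min\{1,(s_0/u^2)^4\}\le e^{\pi(s_0-u^2)}$. By \eqref{eq:poisson},
\begin{equation}\label{eq:gauss}
 \sum_{u\ \mathrm{short}}\min\{1,(s_0/u^2)^4\}\le5.7\,e^{\pi s_0}\sqrt T.
\end{equation}
Taking $s_0=30/(T+8)$ gives $\Sigma_2\le0.00475\sqrt T\,e^{30\pi/(T+8)}$.
On $T\ge26$, this bound first decreases and then increases. Its values at
$T=26,28,36,42,1000$ prove the second row for $T\le1000$.

Let $T>1000$. By Lemma~\ref{lem:c}(iii), the vectors with $u^2<\sqrt{2/T}$ are
integer multiples $ju_0$ of one vector $u_0\in K'$, and $z_{ju_0}\ge4j^2$.
They contribute less than $7$ to $1200\Sigma_2$. By \eqref{eq:gauss} with
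$s_0=\sqrt{2/T}$, the other vectors contribute at most
$\frac{30^4}{4T^2}\cdot5.7e^{\pi s_0}\sqrt T<43$. Thus $\Sigma_2<0.05$.

\emph{The sum $\Sigma_1$.}
Only $c(u)\in\{5,9,13,17,21\}$ can occur. For these $c$, let $n_c$ count the
$u\in K'$ with $c(u)=c$. Lemmas~\ref{lem:c} and~\ref{lem:shells} give three restrictions:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $n_c\le\mm(c/2d)\cdot\#\{\ell\bmod2d:\ell^2\equiv c\pmod{4d}\}$;
\item if $n_c>2$, then $d$ divides $i(c-i)$ for some integer $0<i<c$;
\item if $c\ne c'$ and $n_cn_{c'}>0$, then $cc'\ge4d$.
\end{enumerate}
For (B), note that $B$ is odd in Lemma~\ref{lem:c}(iii) and put $i=(c-B)/2$.

By (A) and (B), we have $n_5,n_{13}\le2$. We have $n_9\le2$ unless
$d=14,18,20$. In those cases $n_9\le4,6,4$, respectively, and
$n_5=n_{13}=n_{17}=0$. We have $n_{17}\le2$ unless $d=13,16,26,52$, in which
cases $n_{17}\le4$. For $d\ge21$, we have $n_{21}\le2$.
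If $n_5>0$, then $d=19$ or $d\ge29$ by (A). In that case (C) gives
$n_9=n_{13}=0$, and also $n_{17}=n_{21}=0$ when $d\ge29$.

For $d\le20$, we have $z_u\ge6c(u)/5$, so \eqref{eq:W1} gives
\[
 \Sigma_1\le0.292n_5+0.102n_9+0.033n_{13}+0.011n_{17}.
\]
For $d\ge21$, we use $z_u\ge c(u)$ to obtain
\[
 \Sigma_1\le0.361n_5+0.152n_9+0.061n_{13}+0.024n_{17}+0.009n_{21}.
\]
Substituting the bounds on $n_c$ gives the first row of \eqref{eq:budget}.
\end{proof}

\subsection{The finite range}
Let $d\le12$, and put
\[
 N_\ell(c)=\#\{x\in M:h(x)=\ell,\ c(\bar x)=c\}.
\]
This number depends only on $\pm\ell$ modulo $2d$. If nonzero, it is the size of
a shell of norm $c/2d$ in one coset of $K$. We have $N_0(0)=1$, $N_\ell(1)=0$
and $N_d(d^2+4d)=R_3(\gamma)$.

Consider the weak Jacobi forms of index one
\[
 \phi_{-2}=(\zeta-2+\zeta^{-1})\prod_{m\ge1}
 \frac{(1-q^m\zeta)^2(1-q^m\zeta^{-1})^2}{(1-q^m)^4},\qquad \phi_2=E_4\phi_{-2}.
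\]
The form $\phi_\epsilon$ has weight $\epsilon$ and an expansion
$\sum g_\epsilon(4k-\ell^2)q^k\zeta^\ell$, with $g_\epsilon(D)=0$ for $D<-1$;
see \cite[\S9]{EZ}. The values we need are below. For $D>0$, the numbers
$-g_2(D)$ are Zagier's traces of singular moduli \cite{Zag}.
\[
\begin{array}{r|rr|rr}
 k&g_{-2}(4k-1)&g_{-2}(4k)&g_2(4k-1)&g_2(4k)\\\hline
 0&1&-2&1&-2\\
 1&8&-12&248&-492\\
 2&39&-56&4119&-7256\\
 3&152&-208&33512&-53008\\
 4&513&-684&192513&-287244\\
 5&1560&-2032&885480&-1262512\\
 6&4382&-5616&3493982&-4833456\\
 7&11552&-14592&12288992&-16576512\\
 8&28899&-36088&39493539&-52255768\\
 9&69168&-85500&117966288&-153541020\\
 10&159372&-195312&331534572&-425691312\\
 11&355224&-431984&884736744&-1122626864\\
 12&768885&-928720&2257837845&-2835861520
\end{array}
\]
The operator $V_d$ of \cite[\S4]{EZ} produces a weak Jacobi form
$\phi_\epsilon|V_d$ of weight $\epsilon$ and index $d$. Its coefficient of
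$q^k\zeta^\ell$ is $\sum_{a\mid(k,\ell,d)}a^{\epsilon-1}g_\epsilon((4dk-\ell^2)/a^2)$.
Define
\[
 \Psi_d=\frac{11\,(\phi_2|V_d)-d^4E_4\cdot(\phi_{-2}|V_d)}{\Delta}
 =\sum_{j\ge-1}\sum_{\ell\in\Z}b(j,\ell)q^j\zeta^\ell.
\]
This is a weakly holomorphic Jacobi form of weight $-10$ and index $d$.
We pair it with the theta series, following the usual duality argument for
relations among Fourier coefficients; compare \cite{Bor99}.

\begin{lemma}\label{lem:identity}
We have
$\displaystyle\sum_{-d<\ell\le d}\ \sum_{-1\le j\le\ell^2/4d}b(j,\ell)N_\ell(\ell^2-4dj)=0$.
\end{lemma}
\begin{proof}
Put $\Theta_\ell=\sum_cN_\ell(c)q^{c/4d}$. Poisson summation on $K$ gives
\[
 \Theta_\ell(-1/\tau)=\frac{(-i\tau)^{25/2}}{\sqrt T}
 \sum_{\ell'\bmod T}\ex(-\ell\ell'/T)\,\Theta_{\ell'}(\tau).
\]
This includes the case where $\gamma$ is $k$ times a primitive vector. Then
$T=k^2\delta$, both sides vanish unless $k\mid\ell$, and each class of $A_K$
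occurs $k$ times on the right. So $(\Theta_\ell)$ is modular of weight $25/2$ for
the Weil representation of $\langle2d\rangle$.
By the theta decomposition \cite[\S5]{EZ}, the functions
$h_\ell=\sum_jb(j,\ell)q^{j-\ell^2/4d}$ transform with weight $-21/2$ under the
dual representation. Hence $\sum_\ell h_\ell\Theta_\ell$ is a weakly holomorphic
form of weight $2$ on $\mathrm{SL}_2(\Z)$. Its constant term vanishes by the
residue theorem.
\end{proof}

Put $w_m(D)=11g_2(D)-m^4g_{-2}(D)$. For $c=\ell^2-4dj$ with $0\le c\le4d$, set
\[
 \beta_\ell(c)=\sum_{a\mid(j+1,\ell,d)}a\,w_{d/a}\Bigl(\frac{4d-c}{a^2}\Bigr),
 \qquad
 C_d=-w_d(4d)-528\sum_{a\mid d}a\bigl((d/a)^4-1\bigr).
\]

\begin{lemma}\label{lem:inequality}
For $d\le12$,
\begin{equation}\label{eq:inequality}
 10d\,R_3(\gamma)\ge C_d-\sum_{-d<\ell\le d}\ 
 \sum_{\substack{4\le c\le4d\\c\equiv\ell^2\ (4d)}}\max\{\beta_\ell(c),0\}\,N_\ell(c).
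\end{equation}
\end{lemma}
\begin{proof}
Write $1/\Delta=\sum p_iq^i$ and $E_4/\Delta=\sum p_i'q^i$. For $i=-1,\ldots,3$,
\[
 p_i=1,\ 24,\ 324,\ 3200,\ 25650,\qquad p_i'=1,\ 264,\ 8244,\ 139520,\ 1672290.
\]
In Lemma~\ref{lem:identity} we have $j\le3$. With $D=(4dk-\ell^2)/a^2$,
\[
 b(j,\ell)=\sum_{k=0}^{j+1}\ \sum_{a\mid(k,\ell,d)}
 a\bigl(11p_{j-k}\,g_2(D)-(d/a)^4p'_{j-k}\,g_{-2}(D)\bigr).
\]
A term with $D=-1$ is positive only if $k=j+1$ and $a=d$, because
$11p_i\le p_i'$ for $0\le i\le3$ and $11<2^4$. This forces $(j,\ell)=(-1,d)$,
where $b(-1,d)=10d$ is the coefficient of $R_3(\gamma)$.

Put $c=\ell^2-4dj$. A term with $D\ge0$ has either $k=j+1$ and $c\le4d$, or
$k=j$ and $c=0$. It follows that $b(j,\ell)\le0$ for all other pairs with $c>4d$,
and that $b(j,\ell)\le\beta_\ell(c)$ for $0<c\le4d$. For $c=0$, we get
\[
 b(j,\ell)\le\beta_\ell(0)+528\sum_{a\mid(j,\ell,d)}a\bigl((d/a)^4-1\bigr).
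\]
At $(j,\ell)=(0,0)$, this is an equality and gives $b(0,0)=-C_d$.
The other cases with $c=0$ are $(d,|\ell|)=(4,4),(8,8),(9,6),(12,12)$, and in
each the right side is negative. Now apply Lemma~\ref{lem:identity}.
\end{proof}

\begin{proposition}\label{prop:small}
If $d\le12$, then $R_3(\gamma)>0$.
\end{proposition}
\begin{proof}
The table has a triple $(c;\beta;N)$ for every $4\le c\le4d$ such that some
$\beta_\ell(c)$ is positive. Here $\beta=\max_\ell\beta_\ell(c)$, and $N$ is
$\mm(c/2d)$ times the number of residues $\ell$ with $\beta_\ell(c)>0$.
The last column is an upper bound for $\sum\beta N/C_d$.
\begin{center}\small
\begin{tabular}{rr>{\raggedright\arraybackslash}p{9.2cm}l}
\toprule
$d$&$C_d$&$(c;\beta;N)$&\\\midrule
1&5400&none&0\\
2&71000&none&0\\
3&524000&$(9;2080;148)$, $(12;80;1200)$&0.78\\
4&2834100&$(9;35325;128)$, $(16;490;2400)$&$*$\\
5&12288160&$(5;1797018;2)$, $(9;273632;20)$, $(16;2088;394)$, $(20;1128;1200)$&0.92\\
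6&45097680&$(9;1452795;8)$, $(24;2760;1200)$&0.34\\
7&146039040&$(9;5994720;4)$, $(28;4640;1200)$&0.21\\
8&424533880&$(9;20485130;4)$, $(17;16395;112)$, $(32;9150;2400)$&0.25\\
9&1124395320&$(9;59392480;6)$, $(13;9683500;6)$, $(28;287600;344)$, $(36;13340;3600)$&0.50\\
10&2723506416&$(9;145438929;4)$, $(16;2991984;10)$, $(20;6432368;50)$,
 $(24;3684492;148)$, $(36;114588;884)$, $(40;22284;1200)$&0.59\\
11&6016487840&$(5;1313514840;2)$, $(9;284940480;2)$, $(16;31299840;6)$,
 $(20;29055840;22)$, $(36;740080;442)$, $(44;29040;1200)$&0.73\\
12&11923602800&$(9;342142500;2)$, $(16;173507320;12)$, $(36;3730000;296)$,
 $(48;48440;2400)$&0.34\\
\bottomrule
\end{tabular}
\end{center}
By Lemma~\ref{lem:shells}, the right side of \eqref{eq:inequality} is positive
for $d\ne4$.

Let $d=4$ and suppose that $R_3(\gamma)=0$. We claim that $N_3(9)\le25$.
The vectors $\bar x$ counted by $N_3(9)$ have norm $9/8$ and mutual inner
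products $1/8$ or $-7/8$. If only $1/8$ occurs, they are linearly independent,
and the claim follows. Otherwise take $x,x'$ with $(\bar x,\bar x')=-7/8$.
Then $y=\gamma-x-x'$ has height $2$, $\bar y^2=1/2$ and $y^2=0$.
A root $\alpha\in K$ cannot be orthogonal to $y$, since $2y+\alpha$ would be a
root of height $4$. Hence $|(\alpha,\bar y)|\ge1$, which forces
$\alpha=\pm2\bar y$. We may therefore take $k=1$ in \eqref{eq:neighbors}, and
$N_3(9)\le3$. This proves the claim.

If $N_3(9)=0$, the sum in \eqref{eq:inequality} is at most $490\cdot2400<C_4$.
Otherwise there is a vector of odd height, so $\gamma$ is primitive and
$\mu\ne0$. Then $N_0(16)+N_4(16)$ is the number of roots of the even lattice
$K\cup(K+\mu)$, which is at most $1200$. The sum is at most
$50\cdot35325+490\cdot1200<C_4$. In both cases \eqref{eq:inequality} contradicts
$R_3(\gamma)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:leech}]
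By Propositions~\ref{prop:large} and~\ref{prop:small}, an exception of negative
norm is primitive split, with rootless complement. Conway's theorem
\cite[Chapter~12]{CS} identifies every rootless even unimodular lattice of rank
$24$ with $\Lambda$. Together with statement (b) of the introduction, this gives
the list. By Lemma~\ref{lem:c}(iii), a vector $u$ with $c(u)=1$ is unique up to
sign. Thus $\gamma$ determines the plane $U$, and hence the pair $\{a,b\}$.
The vectors $ae$ are distinguished by their divisibility.
\end{proof}

\section{The general case of \texorpdfstring{$\II_{8n+1,1}$}{II(8n+1,1)}}
\label{sec:general}

All implied constants in this section are absolute.

\subsection{The upper bound}
We begin with the homogeneous problem. For $D=1$, the next lemma says that an
even unimodular lattice of large rank $r$ has vectors of every even norm at
least $r/2$. The norms missed by such lattices were studied by Odlyzko and
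Sloane \cite{OS}.

\begin{lemma}\label{lem:represent}
Let $L$ be even and positive definite, of sufficiently large rank $r$ and
determinant $D$. Let $t\ge r/4$ be an integer. Suppose that $D\le t^3$,
$\lambda_1(L')^2\ge t^{-1/2}$, and $A_L$ has at most nine generators.
Then $a_L(0,t)>0$.
\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop:expansion} with $\mu=0$. Here
$|G_k(u)|\le k^{11/2-\kappa}$, and the zero vector contributes $1+o(1)$.
By Lemma~\ref{lem:shells}, $\theta_L\le e^{(r+1)\psi(1)}$, where $\psi(1)<0.2331$.
Stirling's formula gives
\[
 |\mathcal E|^2\le t^{O(1)}\Bigl(\frac\nu{e\pi t}\Bigr)^{\nu}
 (4/3)^{r/4}e^{2r\psi(1)}\le r^{O(1)}e^{-r/6}.
\]
It remains to show that the nonzero short vectors contribute at least $-o(1)$.

Suppose first that $t\ge r^{10}$. By \eqref{eq:poisson}, there are at most
$t^{3/2}e^{O(r)}$ short vectors. Each nonzero one has $x_u\ge t^{1/4}$, so
\[
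 |\cJ(x_u/k)|\le\min\{1,(kr/x_u)^\nu\}\le k^{\nu/2}t^{-\nu/14}.
\]
Their total contribution is $O(t^{3/2-\nu/14}e^{O(r)})=o(1)$.

Now let $t\le r^{10}$. Group the short vectors by the value of
$p=\lfloor2u^2\rfloor/r\in[0,1/(2\pi)]$. By Lemma~\ref{lem:shells}, each of the
$O(r)$ groups has at most $r^{O(1)}e^{rH(p)}$ elements, where
\[
 H(p)=(1+p)\log(1+p)-p\log p\le H(1/(2\pi))<0.464.
\]
In such a group $x_u\ge\pi r\sqrt p\ge2\pi\nu\sqrt p$. Recall that
\[
 0<\cJ(x)\le e^{-x^2/2r}\quad(x\le\nu),\qquad
 |\cJ(x)|\le r\bigl(2\nu/(ex)\bigr)^\nu\quad(x\ge\nu).
\]
The negative terms with $k=1$, the terms with $k=2$, and the terms with $k\ge3$
are therefore bounded in absolute value by $r^{O(1)}e^{rf_i(p)}$, for $i=1,2,3$
respectively, where
\begin{align*}
 f_1(p)&=H(p)-\tfrac12\log(e/2)-\tfrac12\log\max\{1,2\pi\sqrt p\},\\
 f_2(p)&=H(p)-\tfrac12\log2-\min\{\pi^2p/8,\ \tfrac12\log(e/2)\},\\
 f_3(p)&=H(p)-\tfrac12\log3.
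\end{align*}
The function $f_1$ increases up to $p=1/(4\pi^2)$ and is convex in $\log p$
afterwards. Its values at $1/(4\pi^2)$ and $1/(2\pi)$ are below $-0.03$.
The functions $f_2$ and $f_3$ increase on $[0,1/(2\pi)]$ and are below $-0.03$ at
the right endpoint. Thus all three contributions are $o(1)$.
\end{proof}

Next we find a short vector in a coset. For stable lattices, a covering radius
$O(\sqrt r)$ follows from \cite{RSD24} and the slicing theorem \cite{KL};
see also \cite{LRR}. Integrality allows a direct argument with an explicit constant.

\begin{lemma}\label{lem:cover}
Let $L$ be even and positive definite, of sufficiently large rank $r$, and let
$T\ge r$. Suppose that $D=\det L\le T$ and $\lambda_1(L')^2\ge T^{-1/4}$.
Then every coset $L+x$ contains a vector of norm at most $\max\{3r/4,T^{4/5}\}$.
\end{lemma}
\begin{proof}
Let $\varrho$ be the least norm in $L+x$, and suppose that $\varrho>3r/4$.
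For $\operatorname{Re}\omega>0$, Poisson summation gives
\[
 \Phi(\omega):=\sum_{u\in L'}\ex((u,x))e^{-\pi u^2/\omega}
 =\sqrt D\,\omega^{r/2}\sum_{v\in L+x}e^{-\pi\omega v^2}.
\]
By Lemma~\ref{lem:shells}, $|\Phi(\omega)|\le De^{(r+1)\psi(Y)}$, where
$Y=\operatorname{Re}(1/\omega)$. We claim that
\begin{equation}\label{eq:max}
 \bigl|\Phi(\omega)\exp(2.2\varrho\,\omega^3)\bigr|\le D
\end{equation}
on the triangle with vertices $0$ and $(1\pm i)/2$. Within this triangle,
$\Phi(\omega)\to1$ as $\omega\to0$. So it suffices to check the three sides.

On the slanted sides, $\omega=(1\pm i)/(2Y)$ with $Y\ge1$, and
$\operatorname{Re}\omega^3=-1/(4Y^3)$. Since
$\psi(Y)\le1.13e^{-\pi Y/2}$ for $Y\ge1$, we have $Y^3\psi(Y)\le0.4$.
Thus \eqref{eq:max} follows from $0.4(r+1)\le0.55\varrho$.

On the side $\omega=\frac12+i\xi$, the second expression for $\Phi$ gives
\[
 |\Phi(\omega)|\le(5|\omega|)^{r/2}e^{-0.3\pi\varrho}\,\Phi(1/5).
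\]
Here $\log(5|\omega|)\le\log\frac52+2\xi^2$, $\psi(5)<0.0004$ and
$\operatorname{Re}\omega^3=\frac18-\frac32\xi^2$. The logarithm of the left side
of \eqref{eq:max} is therefore at most
\[
 \log D+0.46r-0.66\varrho+(r-3.3\varrho)\xi^2\le\log D.
\]
The maximum principle now proves \eqref{eq:max}.

Take $\omega=1/Y$ with $Y=T^{1/4}(\log T)^2$. Since $T\ge r$ is large,
\[
 |\Phi(1/Y)-1|\le e^{-\pi YT^{-1/4}/2}\,De^{(r+1)\psi(Y/2)}\le\tfrac12.
\]
Hence \eqref{eq:max} gives $2.2\varrho\le Y^3\log(2T)<T^{4/5}$.
\end{proof}

\begin{proposition}\label{prop:upper}
If $n$ is sufficiently large, $T\ge50n$, and $\gamma$ is not primitive split,
then $R_n(\gamma)>0$.
\end{proposition}
\begin{proof}
Put $r=8n+1$. By \emph{trimming} an even lattice we mean the following
procedure. As long as a shortest nonzero dual vector $u$ has $u^2<T^{-1/4}$,
replace the lattice by its sublattice orthogonal to $u$.
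By Lemma~\ref{lem:fiber}, each step multiplies the determinant by $u^2$, and
the determinant remains at least $1$.

Trim $K$, using vectors $u_1,\ldots,u_j$, and call the result $S$.
Since $\prod u_i^{-2}\le T$, we have $j\le3$. By Lemma~\ref{lem:fiber},
$K+\mu$ contains a set $w+S+x_S$ with $w\perp S$, $x_S\in S\otimes\R$ and
$w^2\le\sum1/(4u_i^2)$. We can arrange that $w^2\le T/20$. This is clear if $j=0$.
If $j=1$ and $c(u_1)$ is even, we take $w=0$ by Lemma~\ref{lem:c}(i).
If $j=1$ and $c(u_1)$ is odd, then $c(u_1)\ge5$ and $w^2\le T/(4c(u_1))$.
If $j\ge2$, each $u_i^{-2}$ is at most $T^{3/4}$, so $w^2\le T^{3/4}\le T/20$.

Lemma~\ref{lem:cover}, applied to $S$, now provides $v\in K+\mu$ with
\[
 v^2\le T/20+\max\{3r/4,T^{4/5}\}\le T.
\]
The number $t=T/8+1-Q(v)$ is an integer, and
\[
 t\ge T/10+1-\max\{3r/8,\ T^{4/5}/2\}\ge\max\{r/4,\ T/25\}.
\]
Since $v\in K'$, the lattice $v^\perp\cap K$ has determinant at most $T^2$, by
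Lemma~\ref{lem:fiber}. Trimming it takes at most seven steps. The result $L$ is a
primitive sublattice of corank at most nine in the unimodular lattice $M$.
Hence $A_L$ has at most nine generators. Moreover, $\det L\le T^2\le t^3$ and
$\lambda_1(L')^2\ge T^{-1/4}\ge t^{-1/2}$.
Lemma~\ref{lem:represent} gives $y\in L$ with $Q(y)=t$. As $y\perp v$, the vector
$v+y\in K+\mu$ satisfies $Q(v+y)=T/8+1$. We conclude by \eqref{eq:shell}.
\end{proof}

\subsection{Sporadic vectors}
The following is the classical construction of unimodular lattices from codes
\cite[Chapters~5 and~7]{CS}. In rank $32$, all odd lattices of minimum $4$ were
found by Conway and Sloane \cite{CS98}.

\begin{lemma}\label{lem:codes}
For each $n\ge4$, there are both even and odd unimodular lattices of rank $8n$
with minimum norm at least $4$.
\end{lemma}
\begin{proof}
Doubly even self-dual binary codes of minimum weight $8$ exist in lengths
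$24$, $32$ and $40$ \cite[Chapter~7]{CS}. Direct sums give such a code
$\mathcal C$ of length $8n$. The vectors $x/\sqrt2$ with $x\in\Z^{8n}$,
$x\bmod2\in\mathcal C$ and $4\mid\sum x_i$ form an even lattice of determinant
$4$ and minimum $4$. Adjoining either $(1,\ldots,1)/\sqrt8$ or
$(-3,1,\ldots,1)/\sqrt8$ gives a unimodular lattice. These two vectors have norms
$n$ and $n+1$, so one lattice is even and the other is odd. In both, the
coordinates of each new vector are odd multiples of $1/\sqrt8$. Its norm is
therefore at least $n$.
\end{proof}

\begin{proposition}\label{prop:four}
For each $n\ge4$, there is a sporadic vector of norm $-4$.
\end{proposition}
\begin{proof}
Let $L_0$ be an odd lattice from Lemma~\ref{lem:codes}. Then $L=\Z\oplus L_0$ has
no vector of norm $3$. Let $K$ be its even sublattice, and let $\xi\in L$ be a
characteristic vector. Since $\xi^2\equiv1\pmod8$, the group $A_K\cong\Z/4\Z$ is
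generated by $\xi/2$, and $Q(\xi/2)\equiv1/8\pmod1$.
Take $\gamma^2=-4$ and adjoin $\xi/2+\gamma/4$ to $K\oplus\Z\gamma$.
The result is $\II_{8n+1,1}$, and $K+\mu=K+\xi$ is the set of vectors of odd norm
in $L$. By \eqref{eq:shell}, $R_n(\gamma)$ counts those of norm $3$, so it is zero.

If $\gamma$ were primitive split, $L$ would contain an even unimodular lattice $P$
of rank $8n$. Then $L=\Z\oplus P$. As $L$ has only two vectors of norm $1$, this
forces $P=L_0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:linear}
Write $8n=24k+r_0$ with $r_0\in\{0,32,40\}$. For every multiple $T$ of $6$ with
$0<T<9(k-1)$, there is a sporadic vector of norm $-T$.
\end{proposition}
\begin{proof}
Choose $y_1,y_2\in\Lambda$ with $y_1^2=y_2^2=6$ and $(y_1,y_2)=3$. In the usual
coordinates, one may take the vectors $(2^{12},0^{12})/\sqrt8$ supported on two
dodecads meeting in six points. Put $z_0=y_1+y_2$, so that $z_0^2=18$.
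For every $y\in\Lambda$,
\[
 (3y-z_0)^2=3\bigl(y^2+(y-y_1)^2+(y-y_2)^2\bigr)-18\ge18.
\]
Thus $z_0/3$ is one of the deep holes described in \cite[Chapter~23]{CS}.

Let $P=\Lambda^{\oplus k}\oplus P_0$, where $P_0$ is rootless even unimodular of
rank $r_0$. Put $z=(z_0,\ldots,z_0,0)\in P$. In $M=U\oplus P$, the vector
\[
 \gamma=(3k+T/6)e+3f+z
\]
has norm $-T$. It is primitive, because $z\notin3P$.
Suppose that $x=ie+jf+y$, with $y\in P$, is a root of height $T/2$. Expanding
$(3x-j\gamma)^2$ gives the sphere equation used in \cite[\S4]{WY}:
\[
 (3y-jz)^2=18+Tj(3-j).
\]
For $j<0$ or $j>3$, the right side is negative. For $j=0,3$, the equation gives a
root of $P$. For $j=1,2$, we have $jz\equiv\pm z\pmod{3P}$, so
$18k\le18+2T$, contrary to the hypothesis. Hence $R_n(\gamma)=0$.

Suppose that $c(u)=1$ for some $u\in K'$. Since $c(\bar e)=9<4d$,
Lemma~\ref{lem:c}(iii) gives $\bar e=\pm3u$. Then $e\equiv m\gamma\pmod{3M}$ for
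some integer $m$. The $P$-component shows that $3\mid m$, so $e\in3M$, which is
false. Therefore $\gamma$ is not primitive split.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are no sporadic vectors for $n\le2$, by statement (a) of the introduction.
There are none for $n=3$, by Propositions~\ref{prop:large} and~\ref{prop:small}.
Proposition~\ref{prop:four} completes (i) and gives $T_n\ge4$ for $n\ge4$.

If $3n-30>4$, then $n\ge12$, and in Proposition~\ref{prop:linear} we have
$k\ge(n-5)/3>2$. The largest admissible $T$ there is at least $9k-15\ge3n-30$.
This proves (ii), which implies $T_n\ge n/3$.
Part (iii) is Proposition~\ref{prop:upper}. For each of the finitely many $n$ not
covered by (iii), $T_n$ is finite by statement (c). Hence $T_n\le Cn$ for all $n$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bor84} R.~E. Borcherds, \emph{The Leech lattice and other lattices},
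Ph.D. thesis, Cambridge, 1984; arXiv:math/9911195.
\bibitem{Bor99} R.~E. Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher
dimensions}, Duke Math. J. \textbf{97} (1999), 219--233.
\bibitem{BN} L. Borisov and H. Nuer, \emph{Ulrich bundles on Enriques surfaces},
Int. Math. Res. Not. (2018), 4171--4189.
\bibitem{Bru} J.~H. Bruinier, \emph{Borcherds products on $\mathrm O(2,l)$ and Chern
classes of Heegner divisors}, Lecture Notes in Math. 1780, Springer, 2002.
\bibitem{CS98} J.~H. Conway and N.~J.~A. Sloane, \emph{A note on optimal unimodular
lattices}, J. Number Theory \textbf{72} (1998), 357--362.
\bibitem{CS} J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere packings, lattices and
groups}, 3rd ed., Springer, 1999.
\bibitem{DGS} P. Delsarte, J.~M. Goethals and J.~J. Seidel, \emph{Spherical codes and
designs}, Geom. Dedicata \textbf{6} (1977), 363--388.
\bibitem{EZ} M. Eichler and D. Zagier, \emph{The theory of Jacobi forms},
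Birkh\"auser, 1985.
\bibitem{KL} B. Klartag and J. Lehec, \emph{Affirmative resolution of Bourgain's
slicing problem using Guan's bound}, Geom. Funct. Anal. \textbf{35} (2025).
\bibitem{LRR} B. Letwin, V. Reis and T. Rothvoss, \emph{Strongly log-concave measures
and lattices}, arXiv:2610.29238.
\bibitem{Nik} V.~V. Nikulin, \emph{Integral symmetric bilinear forms and some of their
applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.
\bibitem{OS} A.~M. Odlyzko and N.~J.~A. Sloane, \emph{On exceptions of integral
quadratic forms}, J. Reine Angew. Math. \textbf{321} (1981), 212--216.
\bibitem{RSD24} O. Regev and N. Stephens-Davidowitz, \emph{A reverse Minkowski
theorem}, Ann. of Math. \textbf{199} (2024), 1--49.
\bibitem{RSD26} O. Regev and N. Stephens-Davidowitz, \emph{A simple proof of a reverse
Minkowski theorem for integral lattices}, J. Number Theory \textbf{279} (2026), 256--266.
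\bibitem{Rouse} J. Rouse, \emph{Integers represented by positive-definite quadratic
forms and Petersson inner products}, Acta Arith. \textbf{187} (2019), 81--100.
\bibitem{WY} H. Wang and S. Yi, \emph{The Borisov--Nuer conjecture and root
decompositions in even unimodular Lorentzian lattices}, arXiv:2610.38414.
\bibitem{Wat} G.~N. Watson, \emph{A treatise on the theory of Bessel functions},
2nd ed., Cambridge Univ. Press, 1944.
\bibitem{Zag} D. Zagier, \emph{Traces of singular moduli}, in: Motives, polylogarithms
and Hodge theory, Part I, Int. Press, 2002, 211--244.
\end{thebibliography}
\end{document}
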